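\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand*{\mR}{{\mathbb R}}
\newcommand*{\mE}{{\mathbb E}}
\newcommand*{\mD}{{\mathbb D}}
\newcommand*{\cB}{{\mathcal B}}
\newcommand*{\cC}{{\mathcal C}}
\newcommand*{\cD}{{\mathcal D}}
\newcommand*{\cF}{{\mathcal F}}
\newcommand*{\cG}{{\mathcal G}}
\newcommand*{\cM}{{\mathcal M}}
\newcommand*{\cN}{{\mathcal N}}
\newcommand*{\cO}{{\mathcal O}}
\newcommand*{\cP}{{\mathcal P}}
\newcommand*{\cS}{{\mathcal S}}
\newcommand*{\sJ}{{\mathsf J}}
\newcommand*{\rd}{{\mathrm d}}
\newcommand*{\ri}{{\mathrm i}}
\newcommand*{\id}{{\mathrm{id}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
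\numberwithin{equation}{section}

\begin{document}
\title{Projected Lie series and optimal stochastic integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider strong integrators for nonlinear stochastic differential systems
with drift and non-commuting diffusion vector fields. The sinh-log integrator
of Malham and Wiese improves on the stochastic Taylor integrator at every order.
Here we correct the exponential Lie series by an orthogonal projection and obtain
two integrators that improve on sinh-log, using the same multiple integrals.
The first has rational coefficients. Its global mean-square error constant never
exceeds that of sinh-log, and on explicit linear systems it is smaller by a
factor exponential in the order. The second is asymptotically efficient at
\emph{every} order: no measurable function of the sampled integrals has a
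smaller error constant. We also classify the functions of the flow-map that
improve on the Taylor integrator at all orders, and give closed formulae for
the new integrators at order one.

\smallskip\noindent
\textbf{Keywords:} stochastic expansions, Lie series, asymptotic efficiency
\end{abstract}

\section{Introduction}\label{sec:intro}
Our subject is the strong approximation, on a fixed interval $[0,T]$,
of the Stratonovich system
\begin{equation*}
y_t=y_0+\sum_{i=0}^d\int_0^tV_i(y_\tau)\,\rd W^i_\tau .
\end{equation*}
The process $W=(W^1,\ldots,W^d)$ is a standard Wiener process, $W^0_t=t$, and
$y_0\in\mR^N$ is deterministic. The vector fields $V_i$ need not commute.
To a word $w=a_1\ldots a_k$ in the letters $0,1,\ldots,d$ we attach a
differential operator and a multiple Stratonovich integral,
\begin{equation*}
V_w=V_{a_1}\circ\cdots\circ V_{a_k},\qquad
J_w(t)=\int_{0<t_1<\cdots<t_k<t}\rd W^{a_1}_{t_1}\cdots\rd W^{a_k}_{t_k}.
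\end{equation*}
The stochastic Taylor series of the flow-map is then $\varphi_t=\sum_wJ_w(t)V_w$.
The integral $J_w(t)$ scales as $t^{\|w\|/2}$, where the \emph{weight} $\|w\|$
is the length $|w|$ plus the number of zeros in $w$. A method of strong order
$n/2$ samples the integrals of weight at most $n$ on each step of size $h$.
These \emph{data} account for most of its cost, so one wants the smallest
error they permit.

Malham \& Wiese (2009) studied the methods obtained by applying a function $F$
to $\varphi_t$, truncating, and applying $F^{-1}$. The choice $F=\log$ gives the
exponential Lie series method of Castell \& Gaines (1995, 1996), which can be
less accurate than the Taylor method. The main theorem of Malham \& Wiese is
that, without drift, $F=\sinh\log$ is \emph{efficient}: at every order and for
all vector fields, its leading local mean-square error is at most that of the
Taylor method. Their theorem also describes the effect of perturbing one
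coefficient of $F$.

How far has this been taken since? Ebrahimi-Fard, Lundervold, Malham,
Munthe-Kaas \& Wiese (2012) included drift, truncating by word length, and
proved that sinh-log is optimal within a one-parameter family. Curry,
Ebrahimi-Fard, Malham \& Wiese (2019) extended efficiency to L\'evy noise, with
optimality within a class of perturbations at half-integer orders.
A stronger property is \emph{asymptotic efficiency} in the sense of Clark (1982)
and Newton (1991). It asks that the leading coefficient of the global
mean-square error be minimal among all functions of the data.
Castell \& Gaines obtained it at order one-half for all $d$, and at order one
for $d=1$; see Kaneko (1995) for order three-halves with $d=1$.
Foster, Lyons \& Oberhauser (2020) and Foster, dos Reis \& Strange (2024) use
the same principle to design high order methods for scalar or commutative noise.
We know of no earlier asymptotically efficient method beyond order one-half for
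general non-commuting noise.

Two questions remain. Is there an efficient function $F$ that beats sinh-log?
And if we look beyond functions of the flow-map, what is the best integrator?
We answer both. Specifically, we:\smallskip

(1) Construct a \emph{projected Lie integrator} that is asymptotically
efficient for every $n$ and $d$, with drift, and compute its global error constant.

(2) Prove that a polynomial version, with rational coefficients, has a global
error constant no larger than that of sinh-log or of any other $F$, and compute
the excess exactly.

(3) Show that the gain over sinh-log reaches at least
$\frac{2^{n-1}}{n+1}\binom{2n}{n}$ for two Wiener processes. This factor is
$4,20,112,672$ for $n=2,3,4,5$.

(4) Determine every $F$ that is efficient at all orders without drift, and
deduce that sinh-log is the best of them.\smallskip

\noindent Section~\ref{sec:ideas} defines the integrators, and
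Section~\ref{sec:global} derives the global error expansion on which the
comparison rests. The main theorem and statements (1)--(3) are in
Section~\ref{sec:main}, and (4) is in Section~\ref{sec:class}.
Section~\ref{sec:prac} gives the order one integrators in closed form, and
Section~\ref{sec:conclu} discusses the scope of the results.

\section{Principal ideas}\label{sec:ideas}
We first fix the class of integrators to be compared, and then describe the new ones.

\subsection{Integrators and their data}
We write $V_w(y)$ for the operator $V_w$ applied to the identity function and
evaluated at $y$. Throughout we assume:
\begin{quote}
(H) For each non-empty word $w$, the map $y\mapsto V_w(y)$ is smooth and its
derivatives of each positive order are bounded.
\end{quote}
This holds for linear vector fields, and for bounded vector fields with bounded
derivatives.

Fix $n\geqslant1$, and let $h=T/M\leqslant1$ and $t_m=mh$. The notation
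$X=\cO(h^a)$ means that the $L^p$ norm satisfies $\|X\|_p\leqslant C_ph^a$ for
every finite $p$, uniformly in $m$ and $h$, and in the point $y$ if one appears.
Put $J_w=J_w(1)$. If $X$ is a functional of the Wiener path on $[0,1]$, then
$X^{(m)}$ denotes its value on the path $s\mapsto h^{-1/2}(W_{t_m+sh}-W_{t_m})$.
Let $\varphi_m\colon\mR^N\to\mR^N$ be the solution map across $[t_m,t_{m+1}]$.
Every $V_w$ has linear growth, so the Stratonovich--Taylor formula
(Kloeden \& Platen 1999, Chapter~5) gives
\begin{equation}\label{eq:taylor}
\varphi_m(y)=y+\sum_{1\leqslant\|w\|\leqslant n+2}h^{\|w\|/2}J_w^{(m)}V_w(y)
+(1+|y|)\,\cO(h^{(n+3)/2}).
\end{equation}

Let $\mD$ be a finite set of words containing all words of weight at most $n$.
The two usual choices are those words alone, and all words of length at most $n$.
The data on one step, and on the whole grid, generate the $\sigma$-fields
\begin{equation*}
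\cD=\sigma(J_w\colon w\in\mD),\qquad
\cG_h=\sigma(J_w^{(m)}\colon w\in\mD,\ 0\leqslant m<M).
\end{equation*}
We use two spaces of functions of the data:
\begin{equation*}
\cP=\mathrm{span}\Bigl\{J_{u_1}\cdots J_{u_k}\colon k\geqslant0,\ u_j\in\mD,\
\textstyle\sum_j\|u_j\|\leqslant n+1\Bigr\}\quad\subset\quad\cM=L^2(\cD).
\end{equation*}
Both contain the constants and $J_1,\ldots,J_d$.

\begin{definition}[Integrator]\label{def:int}
An integrator of order $n/2$ is a recursion $\hat y_{m+1}=\hat\varphi_m(\hat y_m)$,
$\hat y_0=y_0$, in which $\hat\varphi_m(y)$ is a Borel function of $h$, $y$ and
$(J^{(m)}_w)_{w\in\mD}$, with the following properties. It satisfies
\eqref{eq:taylor} with each $J_w$ replaced by a $\cD$-measurable variable
$\hat J_w$ that has all moments and does not depend on $h$. The remainders
\begin{equation*}
R_w=J_w-\hat J_w
\end{equation*}
vanish for $\|w\|\leqslant n$ and have mean zero for $\|w\|=n+1$.
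The integrator is \emph{polynomial} if $\hat J_w\in\cP$ whenever $\|w\|=n+1$.
\end{definition}

The earlier methods fit this definition as follows. Consider the formal series
$\sJ=\sum_wJ_w\,w$ in the concatenation algebra of words. Let
$F(x)=\sum_{k\geqslant1}C_k(x-1)^k$ be a real formal series with $C_1=1$, and write
$F(\sJ)=\sum_wK_w\,w$. For either of the usual sets $\mD$, form
$F^{-1}\bigl(\sum_{w\in\mD}K_w\,w\bigr)$. The coefficient of $w$ in this series is
a polynomial in the data of weight $\|w\|$. It equals $J_w$ for $\|w\|\leqslant n$.
For $\|w\|=n+1$ it equals $J_w$ if $w\in\mD$, and $J_w-K_w$ otherwise.
Adding $\mE K_w$ in the last case, and any constants at weight $n+2$, gives the
coefficients $\hat J_w$ of a polynomial integrator. We call it an
\emph{$F$-integrator}. Its leading remainders are
\begin{equation*}
R_w=K_w-\mE K_w\qquad(\|w\|=n+1,\ w\notin\mD).
\end{equation*}
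For the Taylor integrator, $F(x)=x-1$ and $K_w=J_w$. For sinh-log,
$K_w=\frac12(J_w-J_{\alpha w})$, where $\alpha(a_1\ldots a_k)=(-1)^ka_k\ldots a_1$
is the antipode (Malham \& Wiese 2009). Here and below, integrals are extended
linearly in their index.

\subsection{Projection of the Lie series}
The logarithm $L=\log\sJ$ is a Lie series, because the $J_w$ multiply by the
shuffle product (Reutenauer 1993, Chapter~3). Let $L_k$ be its part of weight $k$.
The data determine $L_1,\ldots,L_n$, and they also carry information about
$L_{n+1}$. We retain that information.

\begin{definition}[Projected Lie integrator]\label{def:proj}
Let $\cS$ be $\cP$ or $\cM$, and let $\Pi_\cS$ be the orthogonal projection of
$L^2$ onto $\cS$, applied to series coefficientwise. Set
\begin{equation*}
\hat\psi=L_1+\cdots+L_n+\Pi_\cS L_{n+1}+\mE L_{n+2}=\sum_w\ell_w\,w .
\end{equation*}
If $|h^{\|w\|/2}\ell^{(m)}_w|\leqslant1$ for all $w$, let $\hat\varphi_m$ be the
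time-one flow of $\hat\psi_m=\sum_wh^{\|w\|/2}\ell_w^{(m)}V_w$.
Otherwise let $\hat\varphi_m=\id$.
\end{definition}

A linear operation on the coefficients preserves the space of Lie polynomials,
so $\hat\psi_m$ is a vector field. The cut-off serves only to ensure finite
moments. Note that $\Pi_\cM=\mE(\,\cdot\,|\,\cD)$.

\begin{lemma}[Projected remainder]\label{lem:proj}
Definition~\ref{def:proj} gives an integrator of order $n/2$ with
\begin{equation*}
R_w=J_w-\Pi_\cS J_w\quad(\|w\|=n+1),\qquad \mE R_w=0\quad(\|w\|=n+2).
\end{equation*}
\end{lemma}

\begin{proof}
The $\ell_w$ have all moments, so the cut-off acts with probability $O(h^q)$ for
every $q$. By H\"older's inequality this event does not affect \eqref{eq:taylor}.
Off this event, the solution of $u'=\hat\psi_m(u)$, $u(0)=y$, satisfies
$|u(\tau)|\leqslant C(1+|y|)$ on $[0,1]$ with $C$ deterministic. Taylor's formula reads
\begin{equation*}
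u(1)=\sum_{k=0}^{n+2}\frac{(\hat\psi_m^k\,\id)(y)}{k!}
+\int_0^1\frac{(1-\tau)^{n+2}}{(n+2)!}\,(\hat\psi_m^{n+3}\,\id)(u(\tau))\,\rd\tau .
\end{equation*}
By (H), the integral and all terms of weight above $n+2$ are
$(1+|y|)\,\cO(h^{(n+3)/2})$. Hence we can take the $\hat J_w$ to be the
coefficients of $\exp\hat\psi$.

Put $r=L_{n+1}-\Pi_\cS L_{n+1}$. Up to weight $n+2$ we have
\begin{equation*}
\exp L-\exp\hat\psi=r+\Bigl(L_{n+2}-\mE L_{n+2}+\tfrac12(rL_1+L_1r)\Bigr).
\end{equation*}
The coefficients of $r$ are orthogonal to $\cS$, and so to the constants and to
the coefficients of $L_1$. Thus both $r$ and the bracket have mean zero.
Finally let $\|w\|=n+1$. Then $\hat J_w$ is $\ell_w\in\cS$ plus a combination of
products of coefficients of $L_1,\ldots,L_n$ of total weight $n+1$. So
$\hat J_w\in\cS$ and $R_w\perp\cS$, which means that $\hat J_w=\Pi_\cS J_w$.
\end{proof}

\begin{remark}
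Replacing an unsampled integral by its conditional expectation is the idea of
Clark and Newton. It was combined with the Lie series by Castell \& Gaines and by
Foster, Lyons \& Oberhauser; see also Lord, Malham \& Wiese (2008) and the survey
by Foster (2024). Chevyrev \emph{et al.} (2026) study the orthogonalization of the
$J_w$ for the purpose of approximating functions of paths.
\end{remark}

\section{Global error expansion}\label{sec:global}
A smaller local error need not give a smaller global error, since errors from
different steps are correlated. We therefore compute the global constant of an
arbitrary integrator. The method, linearizing the error equation about the exact
flow, is familiar from Jacod \& Protter (1998); see Jin (2025) for methods of
order one.

\subsection{Flow estimates}
Let $\cF_t$ be the Wiener filtration, $\mE_m=\mE(\,\cdot\,|\,\cF_{t_m})$, and
$P_t=\partial y_t/\partial y_0$. Under (H) the It\^o drift
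$\tilde V_0=V_0+\frac12\sum_{i\geqslant1}V_{ii}$ has bounded derivatives, and the
solution is a smooth flow of diffeomorphisms (Kunita 1990, Chapter~4).
We use the following standard consequences of the variational equations and the
Burkholder and Gronwall inequalities. The processes $y_t$, $P_t$ and $P_t^{-1}$ are
bounded and $\frac12$-H\"older continuous in every $L^p$, and
\begin{gather}
\nabla\varphi_m(y)-I=\cO(h^{1/2}),\qquad \nabla^2\varphi_m(y)=\cO(h^{1/2}),\qquad
|\mE\nabla\varphi_m(y)-I|+|\mE\nabla^2\varphi_m(y)|\leqslant Ch,\label{eq:flow}\\
\bigl(\nabla\varphi_m(y)\bigr)^{-1}=I-h^{1/2}\sum_{i=1}^dJ_i^{(m)}\nabla V_i(y)
+(1+|y|)\,\cO(h).\label{eq:inverse}
\end{gather}
The maps $\varphi_m$ and $\hat\varphi_m$ are independent of $\cF_{t_m}$. So all
one-step estimates may be applied conditionally at $\cF_{t_m}$-measurable points.

The first lemma is the usual accumulation argument; see Milstein \& Tretyakov (2004).

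\begin{lemma}[Accumulation]\label{lem:acc}
Let $p\geqslant2$. Suppose $x_m\in L^p(\cF_{t_m})$, $x_0=0$, and
\begin{equation*}
\|\mE_m(x_{m+1}-x_m)\|_p\leqslant Ch\,(\|x_m\|_p+\epsilon),\qquad
\|x_{m+1}-x_m\|_p\leqslant Ch^{1/2}(\|x_m\|_p+\epsilon).
\end{equation*}
Then $\max_{m\leqslant M}\|x_m\|_p\leqslant C'\epsilon$, where $C'$ depends only on
$C$, $p$, $T$ and the dimension.
\end{lemma}

\begin{proof}
Split each increment into its conditional mean and a martingale difference.
The Burkholder and Minkowski inequalities give
$\|x_k\|_p^2\leqslant C''h\sum_{m<k}(\|x_m\|_p^2+\epsilon^2)$.
Now apply the discrete Gronwall inequality.
\end{proof}

\begin{lemma}[Weakly null sums]\label{lem:weak}
For each $h$ let $X_h=\sum_{m<M}\xi_m$, where $\xi_m\in L^2(\cF_{t_{m+1}})$ and
$\mE_m\xi_m=\mE_m(\xi_mJ_i^{(m)})=0$ for $i=1,\ldots,d$. If $\|X_h\|_2$ is bounded,
then $\mE(X_hZ)\to0$ as $h\to0$ for every $Z\in L^2(\cF_T)$.
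\end{lemma}

\begin{proof}
By It\^o's representation theorem, $Z$ is a constant plus an It\^o integral.
Bounded continuous adapted integrands are dense. Hence $Z$ is the $L^2$ limit of
variables $Z_h=\mE Z+\sum_{m,i}\theta_{m,i}J_i^{(m)}$ with
$\theta_{m,i}\in L^2(\cF_{t_m})$. The hypotheses give $\mE(X_hZ_h)=0$.
\end{proof}

\subsection{The error constant}
Unless stated otherwise, sums over words in this subsection run over weight $n+1$,
and sums over $i$ run from $1$ to $d$. Put $U_w(t)=P_t^{-1}V_w(y_t)$. For a family
$X=(X_w)$ in $L^2$ define
\begin{equation*}
Q(X)=\int_0^T\sum_{u,v}\mE(X_uX_v)\;
\mE\Bigl(\bigl(P_TU_u(t)\bigr)^{\mathrm T}P_TU_v(t)\Bigr)\,\rd t .
\end{equation*}
The integrand is the trace of a product of two Gram matrices, so $Q(X)\geqslant0$.
Moreover $Q(X+X')=Q(X)+Q(X')$ if $\mE(X_uX'_v)=0$ for all $u,v$.

Given an integrator, set
\begin{equation*}
\tilde R_w=R_w-\sum_i\mE(R_wJ_i)\,J_i,\qquad
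b_i=\sum_w\mE(R_wJ_i)\,V_w,\qquad b_0=\sum_{\|w\|=n+2}\mE(R_w)\,V_w .
\end{equation*}
Its \emph{bias} is the following random vector, in which the stochastic integrals
are It\^o integrals:
\begin{equation*}
\cB=P_T\biggl(\sum_i\int_0^TP_t^{-1}b_i(y_t)\,\rd W^i_t
+\int_0^TP_t^{-1}\Bigl(b_0-\sum_i(\nabla V_i)b_i\Bigr)(y_t)\,\rd t\biggr).
\end{equation*}

\begin{proposition}[Global error]\label{prop:global}
Every integrator of order $n/2$ satisfies
\begin{equation}\label{eq:expansion}
h^{-n/2}(y_T-\hat y_M)=\cB+P_T\cN_h+\cO(h^{1/2}),\qquad
\cN_h=h^{1/2}\sum_{m<M}\sum_w\tilde R_w^{(m)}U_w(t_m),
\end{equation}
where $\cN_h=\cO(1)$. Its \emph{error constant} exists and is
\begin{equation}\label{eq:constant}
\cC:=\lim_{h\to0}h^{-n}\,\mE|y_T-\hat y_M|^2=\mE|\cB|^2+Q(\tilde R).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the order.} Let $e_m=y_{t_m}-\hat y_m$ and
$\delta_m=\varphi_m-\hat\varphi_m$. By Definition~\ref{def:int},
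\begin{equation}\label{eq:delta}
\delta_m(y)=\sum_{n+1\leqslant\|w\|\leqslant n+2}h^{\|w\|/2}R_w^{(m)}V_w(y)
+(1+|y|)\,\cO(h^{(n+3)/2}),
\end{equation}
and the terms of weight $n+1$ have mean zero. We have
\begin{equation*}
e_{m+1}-e_m=\int_0^1\bigl(\nabla\varphi_m(\hat y_m+\tau e_m)-I\bigr)e_m\,\rd\tau
+\delta_m(\hat y_m).
\end{equation*}
By \eqref{eq:flow}, \eqref{eq:delta} and $|\hat y_m|\leqslant|y_{t_m}|+|e_m|$,
Lemma~\ref{lem:acc} applies with $\epsilon=h^{n/2}$. Hence $e_m=\cO(h^{n/2})$.

\emph{Step 2: linearization.} Write
$e_{m+1}=\nabla\varphi_m(y_{t_m})e_m+\rho_m+\eta_m+\eta_m'$, where
\begin{align*}
\rho_m&=h^{(n+1)/2}\sum_wR^{(m)}_wV_w(y_{t_m})+h^{(n+2)/2}b_0(y_{t_m}),\\
\eta_m&=\varphi_m(y_{t_m})-\varphi_m(\hat y_m)-\nabla\varphi_m(y_{t_m})e_m,\\
\eta'_m&=\delta_m(\hat y_m)-\rho_m .
\end{align*}
Taylor's formula, \eqref{eq:flow} and Step~1 give $\eta_m=\cO(h^{n+1/2})$ and
$\mE_m\eta_m=\cO(h^{n+1})$. For $\eta'_m$ we use \eqref{eq:delta} and
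$V_w(\hat y_m)-V_w(y_{t_m})=\cO(h^{n/2})$. The terms of weight $n+1$ contribute
$\cO(h^{n+1/2})$, with conditional mean zero. Those of weight $n+2$ contribute
$\cO(h^{(n+2)/2})$, with conditional mean $\cO(h^{n+1})$. Since $n\geqslant1$,
\begin{equation*}
\eta_m+\eta'_m=\cO(h^{(n+2)/2}),\qquad \mE_m(\eta_m+\eta_m')=\cO(h^{(n+3)/2}).
\end{equation*}
Define $z_0=0$ and $z_{m+1}=\nabla\varphi_m(y_{t_m})z_m+\rho_m$. Lemma~\ref{lem:acc}
applies to $e_m-z_m$ with $\epsilon=h^{(n+1)/2}$. As
$P_{t_{m+1}}=\nabla\varphi_m(y_{t_m})P_{t_m}$, solving for $z_M$ gives
\begin{equation*}
e_M=P_T\sum_{m<M}P_{t_{m+1}}^{-1}\rho_m+\cO(h^{(n+1)/2}).
\end{equation*}

\emph{Step 3: the expansion.} By \eqref{eq:inverse}, with all functions evaluated
at $y_{t_m}$,
\begin{equation*}
h^{-n/2}P_{t_{m+1}}^{-1}\rho_m=P_{t_m}^{-1}\Bigl(h^{1/2}\sum_wR_w^{(m)}V_w+hb_0
-h\sum_{i,w}(J_iR_w)^{(m)}(\nabla V_i)V_w\Bigr)+\cO(h^{3/2}).
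\end{equation*}
Sum over $m$. Replacing $J_iR_w$ by its mean changes the sum by a martingale with
$M$ increments of size $\cO(h)$, hence by $\cO(h^{1/2})$. In the first term substitute
$R_w=\tilde R_w+\sum_i\mE(R_wJ_i)J_i$. We obtain $\cN_h$ plus the left-point sums of
the integrals defining $\cB$. These sums are accurate to $\cO(h^{1/2})$, because the
integrands are $\frac12$-H\"older in every $L^p$. This proves \eqref{eq:expansion}.
Burkholder's inequality gives $\cN_h=\cO(1)$, and the same for its partial sums.

\emph{Step 4: the constant.} Let $\Delta_m$ be the $m$th summand of $\cN_h$ and let
$\Sigma_m=\sum_{l<m}\Delta_l$. Since $\tilde R_w$ is orthogonal to
$1,J_1,\ldots,J_d$, Lemma~\ref{lem:weak} gives $\mE(\cB^{\mathrm T}P_T\cN_h)\to0$. Next,
\begin{equation*}
\cN_h\cN_h^{\mathrm T}=\sum_m\bigl(\Sigma_m\Delta_m^{\mathrm T}+\Delta_m\Sigma_m^{\mathrm T}\bigr)
+\sum_m\Delta_m\Delta_m^{\mathrm T}.
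\end{equation*}
The first sum consists of martingale differences of size $\cO(h^{1/2})$, and its
entries satisfy the hypotheses of Lemma~\ref{lem:weak}. In the second sum we may
replace $\tilde R_u\tilde R_v$ by its mean, as in Step~3. So the second sum converges
in $L^2$ to $\int_0^T\sum_{u,v}\mE(\tilde R_u\tilde R_v)U_uU_v^{\mathrm T}\,\rd t$.
Multiply by $P_T^{\mathrm T}P_T\in L^2$, and take the trace and the expectation.
This gives $\mE|P_T\cN_h|^2\to Q(\tilde R)$, and \eqref{eq:constant} follows.
\end{proof}

\subsection{Test systems}
Any combination of local remainders can be realized as a global error. Call a word
\emph{zero-free} if it does not contain the letter $0$. Given real numbers $c_w$
indexed by the zero-free words of length $n+1$, the \emph{test system} for $c$ is
\begin{equation*}
\rd x^{\emptyset}=0,\qquad \rd x^{ua}=x^u\,\rd W^a\quad(|ua|\leqslant n),\qquad
\rd z=\sum_{|ua|=n+1}c_{ua}\,x^u\,\rd W^a .
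\end{equation*}
Here all words are zero-free. Initially $x^\emptyset=1$ and the other coordinates
vanish. This is a linear Stratonovich system without drift.

\begin{lemma}\label{lem:test}
On the test system for $c$, every integrator has
$\cC=T\,\mE\bigl(\sum_wc_wR_w\bigr)^2$.
\end{lemma}

\begin{proof}
Let $e$ be the unit vector in the $z$ direction, and put $R=\sum_wc_wR_w$.
Along the solution, $V_w=c_we$ for zero-free $w$ of length $n+1$. All other $V_w$
of weight at least $n+1$ vanish. No vector field depends on $z$, so
$(\nabla V_i)e=0$ and $P_te=e$. Hence $\cB=\sum_i\mE(RJ_i)W^i_T\,e$ and
$Q(\tilde R)=T\bigl(\mE R^2-\sum_i(\mE RJ_i)^2\bigr)$. Now use \eqref{eq:constant}.
\end{proof}

\section{The projected Lie error is smallest}\label{sec:main}
Write $\cC^{\cP}$ and $\cC^{\cM}$ for the error constants of the two projected Lie
integrators, and $\cC^{\mathrm{sl}}$ for that of the sinh-log integrator built from
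the same data.

\begin{theorem}\label{th:main}
Assume \textup{(H)}. The following hold for all $n\geqslant1$, $d\geqslant1$, data
sets $\mD$ and initial values $y_0$.

\textup{(i)} For $\cS=\cP$ or $\cM$ we have $\cC^\cS=Q(J-\Pi_\cS J)$.

\textup{(ii)} Take any integrator of order $n/2$ if $\cS=\cM$, and any polynomial
one if $\cS=\cP$. Its mean-square excess over the projected Lie integrator is
\begin{equation*}
\cC-\cC^\cS=\mE|\cB|^2+Q(\Pi_\cS\tilde R)\geqslant0 .
\end{equation*}
In particular $\cC^\cM\leqslant\cC^\cP\leqslant\cC^{\mathrm{sl}}$, and the same holds
with any $F$-integrator in place of sinh-log.

\textup{(iii)} The projected Lie integrator with $\cS=\cM$ is asymptotically
efficient. More precisely, there is a constant $C$, independent of $h$, such that
\begin{equation*}
\bigl\|\hat y_M-\mE(y_T\,|\,\cG_h)\bigr\|_2\leqslant Ch^{(n+1)/2}.
\end{equation*}
Consequently every $\cG_h$-measurable random vector $Z$ satisfies
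\begin{equation*}
\mE|y_T-\hat y_M|^2\leqslant\mE|y_T-Z|^2+C^2h^{n+1}.
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:proj}, the projected Lie integrator has $b_0=b_1=\cdots=b_d=0$ and
$\tilde R=J-\Pi_\cS J$. So its bias vanishes, and (i) follows from \eqref{eq:constant}.

For the integrator in (ii) we have $J_w-\tilde R_w\in\cS$ when $\|w\|=n+1$. Therefore
\begin{equation*}
\tilde R_w=(J_w-\Pi_\cS J_w)+\Pi_\cS\tilde R_w .
\end{equation*}
The first family lies in $\cS^\perp$ and the second in $\cS$. Hence
$Q(\tilde R)=\cC^\cS+Q(\Pi_\cS\tilde R)$, and \eqref{eq:constant} gives (ii).

For (iii), expansion \eqref{eq:expansion} with $\cB=0$ gives
\begin{equation*}
\mE(y_T\,|\,\cG_h)-\hat y_M=h^{n/2}\,\mE(P_T\cN_h\,|\,\cG_h)+\cO(h^{(n+1)/2}).
\end{equation*}
We first show that $\mE(\cN_h\,|\,\cG_h)=0$. Fix $m$, and enlarge $\cG_h$ by the
whole path of Wiener increments on every step other than the $m$th. Then $U_w(t_m)$
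is measurable for the larger $\sigma$-field. By independence of the steps, the
conditional mean of $R_w^{(m)}$ given this $\sigma$-field is
$\mE(R_w\,|\,\cD)^{(m)}=0$. The claim follows.

We next approximate $P_T$ by a function of the data. Set $\bar P_0=I$ and
\begin{equation*}
\bar P_{m+1}=(I+\Xi_m)\bar P_m,\qquad
\Xi_m=h\nabla\tilde V_0(\hat y_m)+h^{1/2}\sum_{i=1}^dJ_i^{(m)}\nabla V_i(\hat y_m).
\end{equation*}
Let $x_m=P_{t_m}-\bar P_m$. By the variational equation, $x_{m+1}-x_m-\Xi_mx_m$ is a
sum of Lebesgue and It\^o integrals over $[t_m,t_{m+1}]$. Their integrands are
$\nabla V(y_t)P_t-\nabla V(\hat y_m)P_{t_m}$ with $V\in\{\tilde V_0,V_1,\ldots,V_d\}$,
and these are $\cO(h^{1/2})$. Lemma~\ref{lem:acc} gives $P_T-\bar P_M=\cO(h^{1/2})$.
Since $\bar P_M$ is $\cG_h$-measurable,
\begin{equation*}
\mE(P_T\cN_h\,|\,\cG_h)=\mE\bigl((P_T-\bar P_M)\cN_h\,|\,\cG_h\bigr)=\cO(h^{1/2}).
\end{equation*}
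This proves the first inequality in (iii). The second follows by Pythagoras'
theorem, because $\mE(y_T\,|\,\cG_h)$ minimizes $\mE|y_T-Z|^2$.
\end{proof}

How large is the excess for sinh-log? For a zero-free word $w$ of length $n+1$, let
$\cC(w)$ denote the error constant on the test system with $c_w=1$ and all other
coefficients zero. Let $I_w$ be the multiple It\^o integral on $[0,1]$. Taking the
words to be orthonormal, let $\varpi$ be the orthogonal projection onto the Lie
polynomials; this map was studied by Duchamp (1991).

\begin{corollary}\label{cor:gain}
Let $d\geqslant2$.

\textup{(i)} For either of the usual sets $\mD$, and $w=1^n2$, we have
$\cC^{\mathrm{sl}}(w)>0$ and
\begin{equation*}
\cC^{\mathrm{sl}}(w)\geqslant\frac{2^{n-1}}{n+1}\binom{2n}{n}\,\cC^\cP(w).
\end{equation*}
In particular the improvement is strict at every $n\geqslant2$.

\textup{(ii)} Let $\mD$ be the set of words of length at most $n$, and let
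$\|w\|=n+1$. Then $J_w-\Pi_\cP J_w$ equals $I_{\varpi w}$ if $w$ is zero-free, and
vanishes otherwise. Summing over all zero-free words of length $n+1$, we have
\begin{equation*}
\sum_w\cC^{\mathrm{sl}}(w)\geqslant
\frac{n+1}{2}\bigl(1-d^{-\lfloor(n+1)/2\rfloor}\bigr)\sum_w\cC^\cP(w).
\end{equation*}
\end{corollary}

\begin{proof}
(i) Put $X=W^1$ and $Y=W^2$. Integrals against $Y$ may be computed conditionally
on $X$. We have $n!\,J_w=\int_0^1X_t^n\,\rd Y_t$, and the sinh-log remainder is
\begin{equation*}
\tfrac12(J_w-J_{\alpha w})=\frac1{2\,n!}\int_0^1\bigl(X_t^n+(X_t-X_1)^n\bigr)\,\rd Y_t .
\end{equation*}
The two terms of the integrand are independent and have non-negative means.
Lemma~\ref{lem:test} and the It\^o isometry give
\begin{equation*}
\cC^{\mathrm{sl}}(w)\geqslant\frac{T\,(2n-1)!!}{2(n+1)(n!)^2}.
\end{equation*}
Let $\mathrm{He}_n$ be the monic Hermite polynomial. The difference
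$X_t^n-2^{-n}\mathrm{He}_n(2X_t-X_1)$ is a combination of monomials $X_1^jX_t^k$ with
$k<n$ and $j+k\leqslant n$. The integral of such a monomial against $Y$ is
$k!\,J_1^jJ_{1^k2}\in\cP$. Now $2X_t-X_1$ is standard normal for every $t\in[0,1]$, so
\begin{equation*}
\cC^\cP(w)=T\,\mathrm{dist}(J_w,\cP)^2
\leqslant\frac{T}{4^n(n!)^2}\int_0^1\mE\,\mathrm{He}_n(2X_t-X_1)^2\,\rd t
=\frac{T}{4^n\,n!}.
\end{equation*}
The result follows from $(2n-1)!!/n!=2^{-n}\binom{2n}n$.

(ii) A word of weight $n+1$ containing a zero lies in $\mD$, so its integral lies in
$\cP$. Let $w$ be zero-free. By Ree's theorem (Reutenauer 1993, Theorem~3.1), in each
positive degree the orthogonal complement of the Lie polynomials is spanned by the
shuffle products of two non-empty words. Hence $J_{w-\varpi w}\in\cP$. Conversion from
It\^o to Stratonovich integrals expresses $J_{\varpi w}-I_{\varpi w}$ through shorter
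words of the same weight, so it also lies in $\cP$. Thus $J_w-I_{\varpi w}\in\cP$.

The variable $I_{\varpi w}$ lies in the Wiener chaos of order $n+1$. The component
in this chaos of a product spanning $\cP$ is either zero or $I_q$, where $q$ is a
zero-free shuffle product of at least two non-empty words. For zero-free words of
length $n+1$ we have $\mE(I_uI_v)=\delta_{uv}/(n+1)!$. So $I_{\varpi w}\perp\cP$ by
Ree's theorem, which proves the first assertion.

It follows that $\sum_w\cC^\cP(w)=T\,\mathrm{tr}(\varpi)/(n+1)!$. The trace is the
number of Lyndon words of length $n+1$ on $d$ letters, which is at most
$d^{n+1}/(n+1)$. The sinh-log remainder has component $\frac12(I_w-I_{\alpha w})$ in
the same chaos, and $\frac12(\id-\alpha)$ is an orthogonal projection. Counting
palindromes shows that its trace is at least
$\frac12(d^{n+1}-d^{\lceil(n+1)/2\rceil})$. This gives the inequality.
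\end{proof}

\section{Sinh-log is the best efficient function}\label{sec:class}
Could a better choice of $F$ have achieved such an improvement? We show that it could
not. In this section $V_0=0$ and $d\geqslant2$ is fixed. Following Malham \& Wiese, we
choose the constants in each $F$-integrator so that the remainders of weight $n+2$
also have mean zero. Let $\cC^F$ and $\cC^{\mathrm{st}}$ be the error constants of the
$F$-integrator and the Taylor integrator of order $n/2$. Let $\Lambda_n(F)\in[0,\infty]$
be the infimum of those $\Lambda$ for which $\cC^F\leqslant\Lambda\,\cC^{\mathrm{st}}$
on every drift-free system satisfying (H). Efficiency at order $n/2$, measured by the
global error, is the statement $\Lambda_n(F)\leqslant1$.

\begin{theorem}\label{th:class}
For $\gamma\in\mR$ let $F_\gamma=\sinh\log+\gamma\,(\cosh\log-1)$.
If $F$ is not one of the $F_\gamma$, then $\Lambda_n(F)\to\infty$ as $n\to\infty$.
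On the other hand $\Lambda_n(F_\gamma)=\max(1,\gamma^2)$ for every $n$, and
$\cC^{F_\gamma}\geqslant\cC^{\mathrm{sl}}$ on every system. Thus $F$ is efficient at
all orders if and only if $F=F_\gamma$ with $|\gamma|\leqslant1$.
\end{theorem}

\begin{proof}
Write $f(z)=F(e^z)=\sum_{k\geqslant1}f_kz^k/k!$, so that $f_1=1$. Then $F$ is one of the
$F_\gamma$ exactly when $f_k=f_{k+2}$ for all $k\geqslant1$.

Put $X=W^1$, $Y=W^2$ and $\theta_t=X_t/X_1$. We consider only the words $1^a21^b$, and
encode such a word by the monomial $\xi^a\eta^b$ in two commuting variables. The
corresponding part of $\sJ$ is $\int_0^1e^{X_t\xi+(X_1-X_t)\eta}\,\rd Y_t$. The part of
$\sJ$ involving only the letter $1$ acts on it as multiplication by $e^{X_1\xi}$ from the
left, and by $e^{X_1\eta}$ from the right. Expanding the powers in $F(\sJ)$ therefore
produces a divided difference. With $\zeta=X_1(\xi-\eta)$ we get
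\begin{align*}
\sum_{a,b}K_{1^a21^b}\,\xi^a\eta^b
&=\frac{f(X_1\xi)-f(X_1\eta)}{e^{X_1\xi}-e^{X_1\eta}}
\int_0^1e^{X_t\xi+(X_1-X_t)\eta}\,\rd Y_t\\
&=\frac{f(X_1\xi)-f(X_1\eta)}{\zeta}
\int_0^1\frac{\zeta e^{\theta_t\zeta}}{e^\zeta-1}\,\rd Y_t .
\end{align*}
The last integrand generates the Bernoulli polynomials $B_j$. The part of degree $n$ is
\begin{equation}\label{eq:bern}
\sum_{a+b=n}K_{1^a21^b}\,\xi^a\eta^b=\sum_{k=1}^{n+1}f_k\,G_{n+1-k}\,q_k(\xi,\eta),
\end{equation}
where
\begin{equation*}
G_j=\frac{1}{j!}\int_0^1X_1^nB_j(\theta_t)\,\rd Y_t,\qquad
q_k=\frac1{k!}\,\frac{\xi^k-\eta^k}{\xi-\eta}\,(\xi-\eta)^{n+1-k}.
\end{equation*}
The Taylor case is $f_k=1$ for all $k$. The $q_k$ vanish to different orders on
$\xi=\eta$, so they are linearly independent. We may therefore apply to
\eqref{eq:bern} a linear functional taking any prescribed values on the $q_k$.

Suppose $f_k\neq f_{k+2}$, and let $n>k$. Put $\Gamma_j=(2\pi)^jG_j/\|X_1^n\|_2$.
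By the preceding paragraph there are numbers $c_w$ such that
\begin{equation*}
\sum_wc_wJ_w=\Gamma_{n+1-k}+\Gamma_{n-1-k},\qquad
\sum_wc_wK_w=f_k\Gamma_{n+1-k}+f_{k+2}\Gamma_{n-1-k}.
\end{equation*}
Both sums have mean zero. By Lemma~\ref{lem:gram} below, their second moments tend to
$0$ and $2(f_k-f_{k+2})^2$ respectively. Lemma~\ref{lem:test} now gives
$\Lambda_n(F)\to\infty$.

It remains to treat $F_\gamma$. The map $W_t\mapsto W_{1-t}-W_1$ preserves Wiener measure
and sends $J_w$ to $J_{\alpha w}$ for zero-free $w$. Under this map the $J_i$ and the
variables $J_w^-=\frac12(J_w-J_{\alpha w})$ are odd, while
$J^+_w=\frac12(J_w+J_{\alpha w})-\mE J_w$ is even. Odd and even variables are orthogonal.
The remainder for $F_\gamma$ is $J^-_w+\gamma J^+_w$. So its bias does not depend on
$\gamma$, and \eqref{eq:constant} gives
\begin{equation*}
\cC^{F_\gamma}=\cC^{\mathrm{sl}}+\gamma^2Q(J^+).
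\end{equation*}
Since $F_1(x)=x-1$, this shows that $\Lambda_n(F_\gamma)\leqslant\max(1,\gamma^2)$.
For $w=1^n2$ neither $J^-_w$ nor $J_w^+$ vanishes. The test systems whose coefficients
are those of $w-\alpha w$ and $w+\alpha w$ then give the ratios $1$ and $\gamma^2$.
\end{proof}

\begin{lemma}\label{lem:gram}
For fixed $k,l\geqslant1$ we have
$\mE(\Gamma_{n+1-k}\Gamma_{n+1-l})\to2\cos\bigl((k-l)\pi/2\bigr)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Set
\begin{equation*}
p_j(\theta)=\frac{(2\pi)^jB_j(\theta)}{j!}=\sum_{i=0}^j\beta_{j-i}\frac{(2\pi\theta)^i}{i!},
\qquad \beta_j=p_j(0).
\end{equation*}
For $j\geqslant2$ and $\theta\in[0,1]$ we have the classical Fourier series
$p_j(\theta)=-2\sum_{\nu\geqslant1}\nu^{-j}\cos(2\pi\nu\theta-j\pi/2)$.
Together with $\beta_0=1$ and $\beta_1=-\pi$, it shows that $|\beta_j|\leqslant4$ for all $j$.
For $j,j'\leqslant n$ the It\^o isometry gives
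\begin{equation*}
\mE(\Gamma_j\Gamma_{j'})=\sum_{i\leqslant j}\sum_{i'\leqslant j'}\beta_{j-i}\beta_{j'-i'}
\frac{(2\pi)^{i+i'}}{i!\,i'!}\,\mu_{i+i'},\qquad
\mu_i=\int_0^1\frac{\mE(X_1^{2n-i}X_t^i)}{\mE X_1^{2n}}\,\rd t .
\end{equation*}
H\"older's inequality gives $|\mu_i|\leqslant1$ for $i\leqslant2n$. Write $X_t$ as $tX_1$
plus an independent bridge, and use $\mE X_1^{2n-2\nu}/\mE X_1^{2n}\to0$ for
$\nu\geqslant1$. This shows that $\mu_i\to1/(i+1)$ for fixed $i$. By dominated convergence,
\begin{equation*}
\mE(\Gamma_j\Gamma_{j'})-\int_0^1p_j(\theta)p_{j'}(\theta)\,\rd\theta\to0,
\end{equation*}
uniformly in $j,j'\leqslant n$. For $j,j'\geqslant2$, Parseval's identity evaluates the
integral as $2\cos\bigl((j-j')\pi/2\bigr)\sum_{\nu\geqslant1}\nu^{-j-j'}$. The sum tends
to $1$ as $j+j'\to\infty$.
\end{proof}

\begin{remark}
Up to normalization, the $F_\gamma$ form the family of Ebrahimi-Fard \emph{et al.} (2012).
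The orthogonality of $J^-$ and $J^+$ is the argument used there and by Malham \& Wiese.
The new point is that no other $F$ is efficient, even up to a constant factor.
This applies in particular to the uncorrected Lie series, $F=\log$.
\end{remark}

\section{Practical implementation}\label{sec:prac}
Computing $\Pi_\cP$ is a finite least-squares problem. Products of the $J_w$ are given by
shuffles, and $\mE\sJ=\exp\bigl(0+\frac12\sum_{i\geqslant1}ii\bigr)$, where $0$ and $ii$ are
words (see Lyons \& Victoir 2004). So the normal equations have rational coefficients.
They do not involve the vector fields, and are solved once for each $n$, $d$ and $\mD$.
We now solve them for $n=2$, with $\mD$ the words of weight at most two. The data are then
the increments $J_i$ and the L\'evy areas $A_{ij}=\frac12(J_{ij}-J_{ji})$. Indices run from
$1$ to $d$, and we omit the superscript $(m)$.

\subsection{The polynomial integrator of order one}
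\begin{proposition}\label{prop:one}
For $n=2$ and $\cS=\cP$, the vector field of Definition~\ref{def:proj} is
\begin{equation}\label{eq:one}
\hat\psi_m=h^{1/2}\sum_iJ_iV_i+h\Bigl(V_0+\sum_{i<j}A_{ij}[V_i,V_j]\Bigr)
+h^{3/2}\,\Theta+\frac{h^2}{12}\sum_i[V_i,[V_i,V_0]],
\end{equation}
where
\begin{equation*}
\Theta=\frac1{12}\sum_{i,j}J_j\,[V_i,[V_i,V_j]]+\frac1{d+3}\sum_{i,j}A_{ij}J_j\,[V_i,V_0].
\end{equation*}
\end{proposition}

\begin{proof}
The first two terms of \eqref{eq:one} come from $L_1$ and $L_2$. We have
$L_3=L_3'+\sum_iH_i\,[i,0]$, where $L'_3$ is zero-free and
$H_i=\int_0^1(W^i_t-tW^i_1)\,\rd t$. By \eqref{eq:bern} with $f(z)=z$, the coefficient of
$[i,[i,j]]$ in $L$ for $j\neq i$ is
\begin{equation}\label{eq:iij}
\frac12\int_0^1\Bigl((W^i_t)^2-W^i_tW^i_1+\tfrac16(W^i_1)^2\Bigr)\,\rd W^j_t .
\end{equation}
The same computation holds for $j=0$. The conditional mean of \eqref{eq:iij} given $W_1$ is
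$\frac12J_j\int_0^1t(1-t)\,\rd t=J_j/12$. For a word with three distinct letters,
independence shows that the conditional mean of its coefficient in $L$ is the value on the
straight path, which is zero. So $\mE(L_3'\,|\,W_1)=\frac1{12}\sum_{i,j}J_j[i,[i,j]]$.

The time reversal $W_t\mapsto W_1-W_{1-t}$ reverses words, and so multiplies the part of $L$
of length $k$ by $(-1)^{k-1}$. Hence the zero-free part of $L_4$ has mean zero, and
$\mE L_4=\frac1{12}\sum_i[i,[i,0]]$. The space $\cP$ is spanned by the polynomials of degree
at most three in $W_1$, which are even under reversal, and by the $A_{kl}$ and $J_pA_{kl}$,
which are odd. Since $L_3'$ is even, $\Pi_\cP L_3'=\mE(L'_3\,|\,W_1)$.

It remains to project $H_i$, which is odd. We use the standard decomposition
$A_{kl}=H_kJ_l-H_lJ_k+a_{kl}$, where $a_{kl}$ is the area of the bridge (see Foster 2024).
The $H_i$ and the $a_{kl}$ with $k<l$ are uncorrelated, have variance $\frac1{12}$, and are
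independent of $W_1$. With $Z_i=\sum_jA_{ij}J_j$ this gives
\begin{equation*}
\mE(H_iA_{kl}\,|\,W_1)=\tfrac1{12}(\delta_{ik}J_l-\delta_{il}J_k),\qquad
\mE(Z_iA_{kl}\,|\,W_1)=(1+|W_1|^2)\,\mE(H_iA_{kl}\,|\,W_1).
\end{equation*}
Now $\mE\bigl((1+|W_1|^2)J_lJ_p\bigr)=(d+3)\delta_{lp}$. So the odd variable
$H_i-Z_i/(d+3)$ is orthogonal to every $A_{kl}$ and $J_pA_{kl}$, and hence to $\cP$.
\end{proof}

For example, take the test system for the word $112$ with $T=1$. Lemma~\ref{lem:test} and the
It\^o isometry give the following exact error constants.
\begin{center}
\begin{tabular}{cccc}
Taylor & sinh-log & uncorrected Lie & projected Lie, $\cS=\cP$\\\hline
$1/4$ & $7/48$ & $5/144$ & $1/36$
\end{tabular}
\end{center}

\subsection{The asymptotically efficient integrator for two Wiener processes}
Let $d=2$, $r=|W_1|$ and $A=A_{12}$. Define
\begin{equation*}
V_\parallel=(J_1V_1+J_2V_2)/r,\qquad V_\perp=(J_1V_2-J_2V_1)/r .
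\end{equation*}
With $\kappa=s\coth s$, set
\begin{equation*}
\chi(s)=\frac{s}{\sinh s}\,e^{-r^2(\kappa-1)/2},\qquad
\omega(s)=\frac{2r(s^2+2\kappa-2\kappa^2)-r^3(\kappa^2-\kappa^3+\kappa s^2-\frac23s^2)}{8s^2}.
\end{equation*}

\begin{proposition}
For $n=d=2$ and $\cS=\cM$, the vector field of Definition~\ref{def:proj} is \eqref{eq:one}
with $\Theta=g_1\,[V_\perp,[V_\perp,V_\parallel]]+g_2\,[V_\perp,V_0]$, where
\begin{equation*}
g_1=\frac{\int_0^\infty\cos(2sA)\,\omega\chi\,\rd s}{\int_0^\infty\cos(2sA)\,\chi\,\rd s},\qquad
g_2=-\frac{r\int_0^\infty\sin(2sA)\,\frac{\kappa-1}{2s}\,\chi\,\rd s}{\int_0^\infty\cos(2sA)\,\chi\,\rd s}.
\end{equation*}
\end{proposition}

\begin{proof}
We must find $\mE(L_3\,|\,W_1,A)$. Condition on $W_1$, and rotate the plane so that the path
$(X,Y)$ ends at $(r,0)$. This replaces $V_1,V_2$ by $V_\parallel,V_\perp$, and
$A=-\int_0^1Y\,\rd X$. Time reversal combined with $Y\mapsto-Y$ preserves $A$ and the
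conditional law. It changes the sign of the coefficients of $[1,[1,2]]$ and $[1,0]$, so these
have conditional mean zero. The coefficients of $[2,[2,1]]$ and $[2,0]$ are
$K=\frac12\int_0^1Y^2\,\rd X$, by \eqref{eq:iij}, and $H=\int_0^1Y\,\rd t$.

We follow the Fourier series derivation of L\'evy's (1951) area formula. Put $\lambda=2s$ and
$\tilde Y=Y-H$, so that $H=-\tilde Y_0$. Given $Y$, the pair $(K,A)$ is Gaussian. Hence
\begin{align*}
\mE(e^{\ri\lambda A}\,|\,Y)&=\exp\Bigl(\ri\lambda r\tilde Y_0
-\tfrac12\lambda^2\int_0^1\tilde Y_t^2\,\rd t\Bigr)=:E_\lambda,\\
\mE(Ke^{\ri\lambda A}\,|\,Y)&=\tfrac12E_\lambda\int_0^1Y_t^2\,(r-\ri\lambda\tilde Y_t)\,\rd t .
\end{align*}
The process $\tilde Y$ is stationary and Gaussian on the circle, and its Fourier modes
$\nu\neq0$ have variances $(2\pi\nu)^{-2}$. Weighting by the real factor of $E_\lambda$
changes these to $((2\pi\nu)^2+\lambda^2)^{-1}$, and has total mass $s/\sinh s$.
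The covariance of $\tilde Y_0$ and $\tilde Y_t$ becomes
\begin{equation*}
\frac{g(t)-1}{\lambda^2},\qquad\text{where}\quad
g(t)=\frac{s\cosh(s(2t-1))}{\sinh s},\quad g(0)=\kappa .
\end{equation*}
The factor $e^{\ri\lambda r\tilde Y_0}$ then has mass $e^{-r^2(\kappa-1)/2}$. In polynomial
moments it shifts the mean of $\tilde Y_t$ to $\ri r(g(t)-1)/\lambda$. Applying Wick's formula
with $Y_t=\tilde Y_t-\tilde Y_0$, we obtain
\begin{gather*}
\mE e^{\ri\lambda A}=\chi,\qquad \mE(He^{\ri\lambda A})=-\frac{\ri r(\kappa-1)}{\lambda}\,\chi,\\
\mE(Ke^{\ri\lambda A})=\frac{r\chi}{2\lambda^2}
\int_0^1\bigl(2(\kappa-g)g-2(\kappa-g)^2-r^2(\kappa-g)^2g\bigr)\,\rd t .
\end{gather*}
The integrals of $g$, $g^2$ and $g^3$ over $[0,1]$ are $1$, $\frac12(\kappa^2-s^2+\kappa)$ and
$\kappa^2-\frac23s^2$. So the last expression equals $\omega\chi$. All three transforms decay
exponentially, and Fourier inversion gives $\mE(K\,|\,W_1,A)=g_1$ and $\mE(H\,|\,W_1,A)=g_2$.
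\end{proof}

The functions $g_1$ and $g_2$ depend only on the two real numbers $r$ and $A$, so they can be
tabulated once for all systems.

\section{Concluding remarks}\label{sec:conclu}
We have identified the smallest global error constant that a given set of multiple integrals
permits, at every order and with drift, and an integrator that attains it. Each step is the
flow of a Lie polynomial in the $V_i$. So no operator square root is needed, and any closed
submanifold to which the $V_i$ are tangent is preserved.

Why does sinh-log fall short? It removes the part of the Taylor remainder that is even under
the antipode, which is about half of the space of words. The data determine every shuffle
product, and these span all but a fraction at most $1/(n+1)$ of that space.
Theorem~\ref{th:class} shows that an efficient function of the flow-map cannot remove more
than the even part.

The results concern the limit $h\to0$ on a uniform grid, with exactly sampled data. The
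ordinary differential equation on each step must be solved to the accuracy required by
Definition~\ref{def:int}. The polynomial integrator is computable by finite linear algebra at
every order. For the asymptotically efficient one, we have evaluated the conditional
expectation in closed form only when $n=d=2$. We have not compared running times, and we have
not treated the jump processes considered by Curry \emph{et al.}

\end{document}
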